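\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\co}[1]{\overline{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The square root problem for sign-changing coefficients]
{Riesz Bases of Eigenfunctions and the Kato Square Root Problem
for Operators with Sign-Changing Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
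We study $L=-\dv(A\nabla\,\cdot\,)$ with a bounded, measurable, real
symmetric coefficient of arbitrary sign. On a bounded Lipschitz
domain of dimension $d\ge2$, we prove that $L$ is self-adjoint with
$\cD(|L|^{1/2})=H^1_0$ if and only if the Dirichlet problem is
Fredholm. The eigenfunctions then form a Riesz basis of $H^1_0$. The
result extends to other boundary conditions, and it extends to all
real systems of $m$ equations exactly when $m<d$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the eigenvalue problem
\begin{equation}\label{ep}
-\dv(A\nabla u)=\lambda u \quad\text{in}\quad \Omega,
\end{equation}
where $\Omega\subset\nR^d$ is bounded and open and $u$ has $m$
components. The coefficient $A$ is bounded, measurable and Hermitian,
and nothing is assumed about its sign. The basic case is $m=1$,
$A=\sigma I$ with a real function $\sigma$ which changes sign, as at
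the interface between a dielectric and a metamaterial. Dirichlet,
Neumann or mixed boundary conditions are specified by a space
$V\subset H^1(\Omega)$, which carries the form
\begin{equation}\label{form}
a(u,v)=\int_\Omega A\nabla u\cdot\co{\nabla v}.
\end{equation}

This form defines a bounded operator $\cL:V\to V^*$, whose part in
$L_2(\Omega)$ we denote by $L$. The problem is called \emph{well
posed} if $\cL$ is Fredholm. Well-posedness has been established for
many sign-changing coefficients by the method of $T$-coercivity
\cite{BCC,BCZ}. It implies that $L$ is self-adjoint and has an
orthonormal basis of eigenfunctions. Our question is whether it also
implies
\begin{equation}\label{K}
\cD(|L|^{1/2})=V,
\end{equation}
or equivalently, whether the suitably normalized eigenfunctions form
a Riesz basis of $V$. We say that $L$ has the \emph{square root
property} if it is self-adjoint and \eqref{K} holds.

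For closed semibounded forms, \eqref{K} is Kato's second
representation theorem. The indefinite version goes back to McIntosh
\cite{Mc}. Fleige, Hassi and de Snoo \cite{FHS} identified \eqref{K}
with regularity of a critical point in a Krein space. Further
equivalent statements are given in \cite{GKMV,Sch}, where \eqref{K}
is called domain stability, and \cite[Example~2.11]{GKMV} shows that
for abstract forms it does not follow from well-posedness. Mandel,
Moitier and Verf\"urth met the question for \eqref{ep} in their
variational treatment of nonlinear Helmholtz equations. For a
piecewise constant $\sigma$ on an interval, the preprint version of
\cite{MMV} proves one of the two Riesz basis inequalities and tests
the other numerically.

If $d=m=1$, the flux $f=\sigma u'$ solves
$-f''=\lambda\sigma^{-1}f$, so the question is one about a
Sturm-Liouville problem with an indefinite weight. Here much is
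known. Sufficient conditions at the turning points were found in
\cite{Be,CL,BC}, counterexamples in \cite{V,AP}, and
characterizations for classes of weights in \cite{Pa,CDT}. In higher
dimensions one can use interpolation, as in \cite{AMN}, if $\cD(L)$
has some extra smoothness. For measurable coefficients, the accretive
counterpart of \eqref{K} is the Kato conjecture, proved in
\cite{AHLMT}; see \cite{AKM,BEH} for first order systems and for
domains. Hyt\"onen, McIntosh and Portal \cite{HMP} showed that on
$\nR^d$ accretivity can be replaced by hypotheses which include scale
invariant resolvent bounds. We know of no earlier result which
derives such bounds, or \eqref{K}, from well-posedness alone.

We state our last step in the form used by Binding and \'Curgus \cite{BC} for
indefinite weights, which builds on \cite{Be,C,CL}. They obtain a
Riesz basis from a positive homeomorphism $W$ of a Krein space which
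preserves a form domain, and they construct it as
\begin{equation}\label{W}
W=J(X^*X+I).
\end{equation}
Positivity is then automatic, and what remains is to control $X$
through finitely many local data at each turning point.
Section~\ref{sop} adapts their criterion to \eqref{ep}. Our $X$ is a
square function with a component for each dyadic
cube, controlled through the means of $u$ and $\nabla u$ on that
cube. This reduction is made in Section~\ref{saff}. In
Section~\ref{sW} we sum over the cubes by the stopping time argument
of \cite{AHLMT,AKM}.

These steps need a Caccioppoli inequality at all small scales. Its
usual proof depends on positivity of $A$, and without positivity it
can fail for well posed problems, already on an interval. Our main
new observation, in Section~\ref{ssm}, is that it \emph{follows} from
well-posedness as soon as there is a direction in $\nR^d$ orthogonal
to the mean flux.

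The conclusions are collected in Section~\ref{sR}. All of them assume
a mild condition on the boundary, which holds for the Dirichlet and
Neumann problems on Lipschitz domains. Theorem~\ref{tall}
characterizes the square root property for all $d$ and $m$.
Theorem~\ref{tmain}, the main result, says that this property is
equivalent to well-posedness if $A$ is real and $m<d$, or if $2m<d$.
In particular this covers every real scalar equation in dimension
$d\ge2$, with no hypothesis on the set where the sign changes.
Theorem~\ref{tsharp} shows that both restrictions on $m$ are sharp in
every dimension, and Theorem~\ref{tnh} treats non-Hermitian
coefficients.

\section{Operators associated with the form}\label{sop}

Unless they are cutoffs or weights, functions take values in $\nC^m$
and their gradients in $\nC^{m\times d}$. A dot denotes the sum of
the products of corresponding entries. Each $A(x)$ is a linear map of
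$\nC^{m\times d}$, Hermitian unless we say otherwise. We call $A$
\emph{real} if it preserves real matrices. We write $(\cdot,\cdot)$
and $\|\cdot\|$ for $L_2$ inner products and norms, $\|\cdot\|_B$ for
the $L_2$ norm over a set $B$, and $H=L_2(\Omega)$. The letter $C$
denotes constants which do not depend on the functions, scales, balls
or cubes under discussion.

Let $\Gamma\subset\partial\Omega$ be closed and put
$\delta(x)=\dist(x,\Gamma)$, with $\delta=\infty$ if $\Gamma$ is
empty. Let $V$ be the closure in $H^1(\Omega)$ of the restrictions of
locally Lipschitz functions on $\nR^d$ which vanish near $\Gamma$.
This space is invariant under conjugation and under multiplication by
locally Lipschitz scalar functions on $\nR^d$. We regard $H$ as a
dense subspace of the antidual $V^*$. For $0<t\le1$, $u\in V$ and
$g\in V^*$ put
\[
\|u\|_{(t)}^2=\|\nabla u\|^2+t^{-2}\|u\|^2,\qquad
\|g\|_{(t)*}=\sup\bigl\{|\langle g,v\rangle|:\|v\|_{(t)}\le1\bigr\}.
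\]
For $U\in H^1(\nR^d)$ put $N(U)=\|\nabla U\|+\|U/\delta\|$, where
$0/0=0$. The following is assumed throughout the paper.

\begin{condition}[Condition at the boundary]\label{cb}
There is a linear map $E:V\to H^1(\nR^d)$ such that $Eu=u$ on
$\Omega$ and
\[
\|Eu\|\le C\|u\|,\qquad N(Eu)\le C\|u\|_{(1)},\qquad u\in V.
\]
\end{condition}

If $\Gamma=\partial\Omega$, then $V=H^1_0(\Omega)$ and we may extend
by zero whenever Hardy's inequality holds in $\Omega$. This includes
Lipschitz domains and simply connected plane domains \cite{An}. If
$\Gamma$ is empty and $\Omega$ is Lipschitz, then $V=H^1(\Omega)$ and
we may use Stein's extension operator \cite{St}. By Rellich's
theorem, Condition~\ref{cb} makes the embedding $V\subset H$ compact.

Define $\langle\cL u,v\rangle=a(u,v)$, and let $L$ be the restriction
of $\cL$ to $\cD(L)=\{u\in V:\cL u\in H\}$.

\begin{condition}[Well-posedness]\label{cF}
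For all $u\in V$,
\[
\|\nabla u\|\le C\bigl(\|\cL u\|_{(1)*}+\|u\|\bigr).
\]
\end{condition}

By compactness of the embedding, this says that $\cL$ has closed
range and finite dimensional kernel. As $a$ is Hermitian, it holds if
and only if $\cL$ is Fredholm, and the index is then zero.

Assume Condition~\ref{cF}. The operators $\cL\pm i$ are injective and
have index zero, so they are isomorphisms of $V$ onto $V^*$. Hence
$\cD(L)$ is dense in $V$, and $L$ is self-adjoint with compact
resolvent. Let $(\phi_j)_{j\ge1}$ be an orthonormal basis of $H$ with
$L\phi_j=\lambda_j\phi_j$ and $|\lambda_j|$ nondecreasing. Fix a real
number $\mu$ which is not an eigenvalue, and put $L_\mu=L-\mu$. Then
$\cL-\mu$ is an isomorphism, so
\[
[u,v]=a(u,v)-\mu(u,v)
\]
turns $V$ into a Krein space. The part of $L_\mu$ in $V$ satisfies
$[L_\mu u,u]=\|L_\mu u\|^2$. It is thus a positive operator in this
Krein space, with form domain $\cD(L)$. The next result is the
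corresponding version of \cite[Theorem~2.2]{BC}, which comes from
\cite{C}; compare \cite{FHS,GKMV}. We include its short proof.

\begin{theorem}\label{tW}
Under Condition~{\rm\ref{cF}} the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $\cD(|L|^{1/2})=V$.
\item The functions $(1+|\lambda_j|)^{-1/2}\phi_j$ form a Riesz basis
of $V$.
\item Some positive operator $W$ in the Krein space $V$ is bounded,
has a bounded inverse, and satisfies $W\cD(L)\subset\cD(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functions in (b) form an orthonormal basis of $\cD(|L|^{1/2})$ in
the graph norm. Both this space and $V$ are continuously embedded in
$H$. With the closed graph theorem, this shows that (a) and (b) are
equivalent. If they hold, then $W=\sgn L_\mu$ satisfies (c).

Assume (c). The form $[Wu,v]$ is nonnegative and is given by an
isomorphism of $V$ onto $V^*$, so it is an equivalent inner product
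on $V$. Let $T$ be the positive self-adjoint operator in $H$
associated with it. For $u\in\cD(L)$ we have $[Wu,v]=(L_\mu Wu,v)$.
Hence $\cD(L)\subset\cD(T)$, and $\|Tu\|\le C\|L_\mu u\|$ by the
closed graph theorem. By the Heinz inequality this estimate passes to
the square roots of $T$ and $|L_\mu|$, that is,
\[
\|u\|_{(1)}\le C\bigl\||L_\mu|^{1/2}u\bigr\|,\qquad u\in\cD(L).
\]
Applying this to $v=(\sgn L_\mu)u$, we get
\[
\bigl\||L_\mu|^{1/2}u\bigr\|^2=[u,v]
\le C\|u\|_{(1)}\bigl\||L_\mu|^{1/2}u\bigr\|.
\]
The two norms are therefore equivalent on $\cD(L)$, which is dense in
both spaces. This gives (a).
\end{proof}

\section{Condition at small scales and associated resolvents}
\label{ssm}

To construct $W$ we need Condition~\ref{cF} in a scale invariant
form.

\begin{condition}[Condition at small scales]\label{cC}
For all $u\in V$ and $0<t\le1$,
\[
\|\nabla u\|\le C\bigl(\|\cL u\|_{(t)*}+t^{-1}\|u\|\bigr).
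\]
\end{condition}

The case $t=1$ is Condition~\ref{cF}. If we try to deduce the other
cases by multiplying $u$ by a cutoff $\varphi$, we meet the term
$(A\nabla u)\nabla\varphi$, which is as large as the quantity to be
estimated. We make this term small by letting $\varphi$ oscillate in
a direction orthogonal to the mean of $A\nabla u$.

\begin{theorem}\label{tC}
Let $A$ be bounded and measurable, but not necessarily Hermitian.
Assume that $A$ is real and $m<d$, or that $2m<d$. Then
Condition~{\rm\ref{cF}} implies Condition~{\rm\ref{cC}}.
\end{theorem}

\begin{proof}
Fix $u\in V$ and $0<t\le1$. If $A$ is real, then $\cL u$ and
$\cL\co u$ have the same dual norm, so in that case we may assume
that $u$ is real. Let $M\ge2$ be an integer, to be chosen at the end.
The constants $C$ in this proof do not depend on $M$.

\smallskip\noindent{\bf Step 1.}
The Riesz representation theorem gives $z\in V$ with
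$\|z\|_{(t)}=\|\cL u\|_{(t)*}$ and
$a(u,v)=(\nabla z,\nabla v)+t^{-2}(z,v)$ for $v\in V$. Put
$Y=A\nabla u-\nabla z$. Then
\begin{equation}\label{flux}
(Y,\nabla v)=t^{-2}(z,v),\quad v\in V,\qquad
\|Y\|\le C\|\nabla u\|+\|z\|_{(t)}.
\end{equation}
In the real case $z$ and $Y$ are real. We extend each of
$u,\nabla u,z,\nabla z$ and $Y$ by zero to $\nR^d$.

\smallskip\noindent{\bf Step 2.}
Let $n=M^3$. The $n^2$ annuli
\[
\bigl\{\zeta:(ns)^{-1}\le|\zeta|<n/s\bigr\},\qquad
s=t\,n^{-2j},\quad 0\le j<n^2,
\]
are disjoint. Fix one, with parameter $s$, on which the Fourier
transform of $Y$ has at most the fraction $n^{-2}$ of its squared
norm. Write $Y=Y_0+Y_1+Y_2$, where the three terms contain the
frequencies below, in and above this annulus. Then
$Y_2=\sum_k\partial_kG_k$ with
$\widehat{G}_k=-i\zeta_k|\zeta|^{-2}\widehat{Y}_2$. By Plancherel's
theorem,
\begin{equation}\label{gap}
\Theta:=s|\nabla Y_0|+|Y_1|+s^{-1}|G|
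\quad\text{satisfies}\quad \|\Theta\|\le3M^{-3}\|Y\|.
\end{equation}
Moreover $\|Y_0\|\le\|Y\|$, and $Y_0$ is real if $Y$ is.

\smallskip\noindent{\bf Step 3.}
Let $B$ be any open ball of radius $s$, and let the $m\times d$
matrix $\Upsilon$ be the mean of $Y_0$ over $B$. For $\xi\in\nR^d$,
the equation $\Upsilon\xi=0$ consists of $m$ real linear equations in
the real case and $2m$ in general. By hypothesis it has a solution
with $|\xi|=1$. Choose $\eta\in C_c^\infty(B)$, equal to $1$ on the
concentric ball $\frac12B$, with $|\nabla^k\eta|\le Cs^{-k}$ for
$k=0,1,2$. Put
\[
\varphi(x)=\eta(x)\,e^{iM\xi\cdot x/s}.
\]
Then $|\nabla^k\varphi|\le C(M/s)^k$ for $k=0,1,2$.

We estimate $a(\varphi u,v)$ for $v\in V$ with $\|v\|_{(1)}\le1$. Put
$w=Ev-v_0$, where $v_0$ is the mean of $Ev$ over $B$ if $B$ does not
meet $\Gamma$, and $v_0=0$ otherwise. In both cases
$\co\varphi w|_\Omega\in V$ and
\begin{equation}\label{w}
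\|\nabla w\|_B+s^{-1}\|w\|_B\le C.
\end{equation}
In the first case this is Poincar\'e's inequality. In the second it
follows from Condition~\ref{cb}, since $\delta\le2s$ on $B$. Testing
\eqref{flux} with $\co\varphi w$, we obtain
\begin{equation}\label{comm}
a(\varphi u,v)
=\bigl(\varphi\nabla z+A(u\otimes\nabla\varphi),\nabla v\bigr)
+t^{-2}(\varphi z,w)-\int_B(Y\nabla\varphi)\cdot\co w .
\end{equation}
Since $s\le t$, the first two terms are bounded by $C\Lambda_B$,
where
\[
\Lambda_B=\|\nabla z\|_B+t^{-1}\|z\|_B+Ms^{-1}\|u\|_B .
\]

In the last term of \eqref{comm} we substitute
\[
Y=\Upsilon+(Y_0-\Upsilon+Y_1)+\textstyle\sum_k\partial_kG_k.
\]
By Poincar\'e's inequality and \eqref{w}, the middle summand
contributes at most $CM\|\Theta\|_B$. After an integration by parts,
the last one contributes at most
\[
C\|G\|_B\bigl(M^2s^{-2}\|w\|_B+Ms^{-1}\|\nabla w\|_B\bigr)
\le CM^2\|\Theta\|_B.
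\]
For the first summand, $\Upsilon\xi=0$ gives
$\Upsilon\nabla\varphi=e^{iM\xi\cdot x/s}\,\Upsilon\nabla\eta$.
Integrating by parts in the direction $\xi$ and using \eqref{w}, we
find
\[
\Bigl|\int_B(\Upsilon\nabla\varphi)\cdot\co w\Bigr|
\le\frac sM\int_B
 \bigl|\nabla\bigl((\Upsilon\nabla\eta)\cdot\co w\bigr)\bigr|
\le\frac CM|\Upsilon|\,|B|^{1/2}\le\frac CM\|Y_0\|_B .
\]
We have now bounded $\|\cL(\varphi u)\|_{(1)*}$. Condition~\ref{cF},
applied to $\varphi u$, yields
\begin{equation}\label{loc}
\|\nabla u\|_{\frac12B}
\le C\bigl(M^{-1}\|Y_0\|_B+M^2\|\Theta\|_B+\Lambda_B\bigr).
\end{equation}

\smallskip\noindent{\bf Step 4.}
The vector $\xi$ does not appear in \eqref{loc}. We square this
inequality, integrate over all centers of $B$, and divide by $|B|$.
In view of \eqref{gap} and \eqref{flux}, the result is
\[
\|\nabla u\|\le
C\bigl(M^{-1}\|\nabla u\|+\|z\|_{(t)}+Ms^{-1}\|u\|\bigr).
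\]
Fix $M\ge2C$ and absorb the first term. Since $s\ge t\,n^{-2n^2}$ and
$n$ is now a fixed number, Condition~\ref{cC} follows.
\end{proof}

From here to the end of Section~\ref{sW}, $A$ is Hermitian,
Condition~\ref{cC} holds, and $d$ and $m$ are arbitrary. In
particular $L$ is self-adjoint, and we can define
\[
R_t=(I+it^2L)^{-1},\qquad X_t=t^{-1}(I-R_t),\qquad 0<t\le1.
\]
The familiar device of exponential weights shows that these operators
are essentially local at scale $t$.

\begin{proposition}\label{pR}
There is $c\in(0,1]$ such that, for $0<t\le1$ and every real
Lipschitz function $\psi$ on $\nR^d$ with $|\nabla\psi|\le c/t$,
\begin{alignat}{2}
\|e^\psi R_tf\|&\le C\|e^\psi f\|,&\qquad&f\in H,\label{R1}\\
\|e^\psi(u-R_tu)\|_{(t)}&\le C\|e^\psi\nabla u\|,&&u\in V.\label{R2}
\end{alignat}
\end{proposition}

\begin{proof}
Let $\cM=t^{-2}+i\cL$ and $w\in V$. Since $a(w,w)$ is real,
\[
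t^{-2}\|w\|^2=\re\langle\cM w,w\rangle
\le\|\cM w\|_{(t)*}\|w\|_{(t)}.
\]
Also $\|\cL w\|_{(t)*}\le\|\cM w\|_{(t)*}+t^{-1}\|w\|$. Together with
Condition~\ref{cC}, these inequalities give
$\|w\|_{(t)}\le C\|\cM w\|_{(t)*}$. By the product rule,
\[
|a(e^{-\psi}w,e^\psi v)-a(w,v)|
\le3c\|A\|_\infty\|w\|_{(t)}\|v\|_{(t)}.
\]
For small $c$ this error can be absorbed. Replacing $w$ by
$e^\psi w$, we obtain
\[
\|e^\psi w\|_{(t)}\le C\sup\bigl\{|\langle\cM w,e^\psi v\rangle|:
\|v\|_{(t)}\le1\bigr\}.
\]
For $w=R_tf$ we have $\cM w=t^{-2}f$, which gives \eqref{R1}. For
$w=u-R_tu$ we have $\cM w=i\cL u$, which gives \eqref{R2}.
\end{proof}

\section{Affine approximation and associated seminorms}\label{saff}

A \emph{cube} will mean a dyadic cube $Q\subset\nR^d$ of side
$\ell=\ell(Q)\le1$. Its center is $x_Q$, the mean of $U$ over it is
$U_Q$, and $nQ$ is its concentric dilate. With $c$ from
Proposition~\ref{pR}, put
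\[
\omega_Q(x)=e^{-c|x-x_Q|/\ell},\qquad
(p_QU)(x)=U_Q+(\nabla U)_Q(x-x_Q).
\]
The first inequality below is from \cite{AHLMT}. The second is a
variant of Dorronsoro's theorem \cite{D}.

\begin{proposition}\label{pD}
For $U\in H^1(\nR^d)$ and $0<\epsilon\le1$,
\begin{gather}
|Q|\,|(\nabla U)_Q|^2\le
C\epsilon\bigl(\|\nabla U\|_Q^2+(\epsilon\ell)^{-2}\|U\|_Q^2\bigr),
\label{mean}\\
\sum_Q\ell(Q)^{-2}\|\omega_Q(U-p_QU)\|^2\le C\|\nabla U\|^2.
\label{dor}
\end{gather}
\end{proposition}

\begin{proof}
Let $\eta=\min\{1,\dist(\cdot,\nR^d\setminus Q)/(\epsilon\ell)\}$.
Then
\[
\int_Q\nabla U=\int_Q(1-\eta)\nabla U-\int_QU\otimes\nabla\eta,
\]
and both integrands on the right vanish outside a set of measure
$2d\epsilon|Q|$. The Cauchy-Schwarz inequality gives \eqref{mean}.

Let $T_k(U)^2$ be the part of the sum in \eqref{dor} with
$\ell=2^{-k}$, so that $T_k$ is a seminorm. For this generation of
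cubes, $\sum_Q\omega_Q^2\le C$ and
$\int\omega_Q^2(1+|x-x_Q|^2/\ell^2)\le C|Q|$. Estimating the three
terms of $U-p_QU$ separately and using \eqref{mean}, we get
\begin{equation}\label{T1}
T_k(U)^2\le
C\epsilon\bigl(\|\nabla U\|^2+(\epsilon\ell)^{-2}\|U\|^2\bigr).
\end{equation}
In particular $T_k$ is continuous on $H^1(\nR^d)$.

Poincar\'e's inequality implies
$\|F-F_Q\|_{nQ}\le Cn^{1+d/2}\ell\|\nabla F\|_{nQ}$ for integers
$n\ge1$. Both $U-p_QU$ and its gradient have mean zero on $Q$, so for
$U\in H^2(\nR^d)$,
\[
\|U-p_QU\|_{nQ}\le Cn^{2+d}\ell^2\|\nabla^2U\|_{nQ}.
\]
The sets $nQ$ of one generation overlap at most $Cn^d$ times, and
$\omega_Q\le e^{-c(n-1)/2}$ outside $(n-1)Q$. Summing over $Q$ and
$n$ gives
\begin{equation}\label{T2}
T_k(U)\le C\ell\,\|\nabla^2U\|.
\end{equation}

Now write $U=\sum_{j\in\mathbb Z}U^j$, where $U^j$ contains the
frequencies $2^j\le|\zeta|<2^{j+1}$. Use \eqref{T2} if $j<k$, and
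\eqref{T1} with $\epsilon=2^{k-j}$ if $j\ge k$. This gives
\[
T_k(U)\le C\sum_j2^{-|j-k|/2}\|\nabla U^j\|,
\]
and \eqref{dor} follows from Young's inequality for convolutions.
\end{proof}

For a locally square integrable function $U$ on $\nR^d$ and for
$\Xi\in\nC^{m\times d}$, define seminorms by
\[
\beta_Q(U)^2=\int_{\ell/2}^{\ell}
 \bigl\|X_t(U|_\Omega)\bigr\|_{Q\cap\Omega}^2\,\frac{dt}t,\qquad
\gamma_Q(\Xi)=\beta_Q\bigl(\Xi(x-x_Q)\bigr).
\]
Proposition~\ref{pR}, with $e^\psi=\omega_Q$, shows that
\begin{equation}\label{beta}
\beta_Q(U)\le C\ell^{-1}\|\omega_QU\|,\quad\text{and}\quad
\beta_Q(U)\le C\|\omega_Q\nabla U\|_\Omega
\ \text{ if }\ U|_\Omega\in V.
\end{equation}
The next result reduces $\beta_Q$ to the finite dimensional seminorm
$\gamma_Q$.

\begin{proposition}\label{pP}
For all $U\in H^1(\nR^d)$,
\[
\sum_Q\bigl|\beta_Q(U)-\gamma_Q\bigl((\nabla U)_Q\bigr)\bigr|^2
\le CN(U)^2.
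\]
\end{proposition}

\begin{proof}
The difference is at most $\beta_Q(U-p_QU)+\beta_Q(U_Q)$ in absolute
value. The first of these terms is covered by \eqref{beta} and
\eqref{dor}.

For the second, let $\chi=\min\{1,(\delta/\ell-1)_+\}$. The
restriction of $\chi U_Q$ to $\Omega$ belongs to $V$, and $1-\chi$
and $\nabla\chi$ vanish where $\delta>2\ell$. Applying the two parts
of \eqref{beta} to $(1-\chi)U_Q$ and $\chi U_Q$ respectively, we get
\[
\beta_Q(U_Q)^2\le
C\ell^{-2}|U_Q|^2\int_{\{\delta\le2\ell\}}\omega_Q^2 .
\]
If $x\in Q$ and $\delta(y)\le2\ell$, then
$|y-x_Q|\ge\delta(x)-(2+\sqrt d)\ell$, and so
$\omega_Q(y)\le Ce^{-c\delta(x)/\ell}$. Since
$\int\omega_Q\le C|Q|$, it follows that
\[
\beta_Q(U_Q)^2\le C\ell^{-2}\int_Q|U|^2e^{-c\delta/\ell}.
\]
Finally $\sum_{k\ge0}4^ke^{-c2^k\delta}\le C\delta^{-2}$, so the sum
over all cubes is at most $C\|U/\delta\|^2$.
\end{proof}

\section{Square function and associated operator}\label{sW}

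Let $g_Q^2$, with $g_Q\ge0$, be the largest eigenvalue of the
nonnegative Hermitian form $\gamma_Q^2$, and let $\Xi_Q$ be a
corresponding unit eigenvector. By this choice and \eqref{beta},
\begin{equation}\label{g}
g_Q\,|\Xi\cdot\co{\Xi_Q}|\le\gamma_Q(\Xi)\le g_Q|\Xi|,\qquad
g_Q^2\le C|Q|.
\end{equation}
Call $Q$ \emph{interior} if $\delta\ge\ell(Q)$ on $2Q$. Subcubes of
interior cubes are interior. The test functions and the stopping time
in the next proof are adapted from \cite{AHLMT,AKM}.

\begin{proposition}\label{pCar}
For every interior cube $P$ we have $\sum_{Q\subset P}g_Q^2\le C|P|$.
\end{proposition}

\begin{proof}
Fix $\Xi\in\nC^{m\times d}$ with $|\Xi|=1$. We first construct
$F\in H^1(\nR^d)$ such that
\begin{equation}\label{F}
|(\nabla F)_P-\Xi|\le\tfrac14,\quad
\|\nabla F\|^2\le C_0|P|,\quad
\sum_{Q\subset P}\gamma_Q\bigl((\nabla F)_Q\bigr)^2\le C|P|,
\end{equation}
where $C_0\ge1$ and $C$ do not depend on $P$ or $\Xi$.

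Let $\Phi=\eta\,\Xi(x-x_P)$, where $\eta$ is smooth, supported in
$2P$, equal to $1$ on $P$, and $|\nabla\eta|\le C/\ell(P)$. As $P$ is
interior, $\Phi|_\Omega\in V$ and $N(\Phi)\le C|P|^{1/2}$. For
$0<\epsilon\le1$ put
\[
s=\epsilon\,\ell(P),\qquad f=R_s(\Phi|_\Omega),\qquad
h=E(f-\Phi|_\Omega),\qquad F=\Phi+h.
\]
By \eqref{R2} with $\psi=0$ and Condition~\ref{cb},
\[
N(h)+s^{-1}\|h\|\le C\|f-\Phi|_\Omega\|_{(s)}\le C|P|^{1/2},
\]
uniformly in $\epsilon$. Thus $N(F)\le C|P|^{1/2}$, and \eqref{mean}
gives $|(\nabla h)_P|^2\le C\epsilon$. A small $\epsilon$, fixed from
now on, therefore gives the first two properties in \eqref{F}. Next,
$F|_\Omega=f\in\cD(L)$ and
$\|Lf\|=s^{-2}\|f-\Phi|_\Omega\|\le Cs^{-1}|P|^{1/2}$. Since
$X_tf=itR_tLf$,
\[
\sum_{Q\subset P}\beta_Q(F)^2\le\|Lf\|^2\int_0^{\ell(P)}t\,dt
\le C|P|.
\]
The third property now follows from Proposition~\ref{pP}.

Let $K=6C_0$, and let $\mathcal S$ be the family of maximal cubes
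$S\subset P$ for which
\[
\re\bigl((\nabla F)_S\cdot\co\Xi\bigr)<\tfrac12
\qquad\text{or}\qquad|(\nabla F)_S|>K.
\]
Let $P_1$ be the union of the members of $\mathcal S$ which satisfy
the second inequality, and let $P_0=P\setminus\bigcup\mathcal S$.
Then $|P_1|\le K^{-2}\|\nabla F\|^2\le|P|/(36C_0)$, and
\[
\tfrac34|P|\le\re\int_P\nabla F\cdot\co\Xi
\le\tfrac12|P|+(C_0|P|)^{1/2}\bigl(|P_0|+|P_1|\bigr)^{1/2}.
\]
Hence $|P_0|+|P_1|\ge|P|/(16C_0)$, and consequently
\begin{equation}\label{pack}
\sum_{S\in\mathcal S}|S|\le\Bigl(1-\frac1{32C_0}\Bigr)|P|.
\end{equation}

Let $\mathcal C_\Xi$ be the class of cubes $Q$ with
$|\Xi_Q-\Xi|\le1/(4K)$. If $Q\in\mathcal C_\Xi$ lies in $P$ but in no
member of $\mathcal S$, then
$|(\nabla F)_Q\cdot\co{\Xi_Q}|\ge\frac12-\frac14$, so
$g_Q\le4\gamma_Q((\nabla F)_Q)$ by \eqref{g}. By \eqref{F}, the sum
of $g_Q^2$ over these cubes is at most $C|P|$. Repeat the
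construction, with the same $\Xi$, in each $S\in\mathcal S$, and
continue in this way. By \eqref{pack} the stopping cubes are proper
subcubes, so each member of $\mathcal C_\Xi$ contained in $P$ is
counted at a finite stage. By \eqref{pack} again, the bounds for the
successive stages form a convergent geometric series. Thus
\[
\sum_{Q\subset P,\ Q\in\mathcal C_\Xi}g_Q^2\le C|P|.
\]
It remains to sum over $\Xi$ in a finite $1/(4K)$-net of the unit
sphere.
\end{proof}

We can now construct the operator \eqref{W}. Let
$\mathcal H=L_2\bigl((0,1),dt/t;H\bigr)$ and $Xu=(X_tu)_{0<t<1}$. Put
$J=(\cL-\mu)^{-1}:V^*\to V$, and in \eqref{W} read $I$ as the
embedding of $V$ in $V^*$.

\begin{theorem}\label{tX}
Assume Condition~{\rm\ref{cC}}. Then $X:V\to\mathcal H$ is bounded,
and $W=J(X^*X+I)$ has the following properties.
\begin{enumerate}[{\rm(a)}]
\item $W$ is bounded and positive in the Krein space $V$.
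\item $W\cD(L)\subset\cD(L)$.
\item $W$ has a bounded inverse on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\in V$ and $U=Eu$. Then
$\|Xu\|_{\mathcal H}^2=\sum_Q\beta_Q(U)^2$. By Proposition~\ref{pP},
\eqref{g} and Condition~\ref{cb}, $X$ is bounded provided that
\begin{equation}\label{goal}
\sum_Qg_Q^2\,|(\nabla U)_Q|^2\le CN(U)^2.
\end{equation}
We use the dyadic Carleson embedding theorem: if $\alpha_Q\ge0$ and
$\sum_{Q\subset P'}\alpha_Q\le|P'|$ for all cubes $P'\subset P$, then
$\sum_{Q\subset P}\alpha_Q|F_Q|^2\le4\|F\|_P^2$ for $F\in L_2(P)$. By
Proposition~\ref{pCar} it applies in each maximal interior cube.
These cubes are disjoint, so the interior cubes contribute at most
$C\|\nabla U\|^2$ to \eqref{goal}.

If $Q$ is not interior, then $\delta\le(1+2\sqrt d)\ell$ on $Q$. By
\eqref{g},
\[
g_Q^2|(\nabla U)_Q|^2\le C\ell^{-2}\|p_QU\|_Q^2
\le C\ell^{-2}\bigl(\|U\|_Q^2+\|U-p_QU\|_Q^2\bigr).
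\]
Over such cubes, the first terms sum to at most $C\|U/\delta\|^2$ by
a geometric series, and the second terms are covered by \eqref{dor}.
This proves \eqref{goal}.

Thus $X^*:\mathcal H\to V^*$ is bounded and
\begin{equation}\label{Wf}
[Wu,v]=(Xu,Xv)_{\mathcal H}+(u,v),\qquad u,v\in V,
\end{equation}
which gives (a). Take $v=\phi_j$ in \eqref{Wf} and note that
\[
\int_0^1\frac{t^2\lambda^2}{1+t^4\lambda^2}\,\frac{dt}t
=\tfrac12\lambda\arctan\lambda.
\]
We find that $W$ is the restriction to $V$ of $\theta(L)$, where
\[
\theta(\lambda)=\frac{1+\frac12\lambda\arctan\lambda}{\lambda-\mu}.
\]
This function is bounded on the spectrum of $L$, so (b) holds. The
function $\theta^{-2}$ is continuous on $\nR$ and equals
$16/\pi^2+O(1/|\lambda|)$ at infinity. Therefore
$\theta^{-2}(L)-16/\pi^2$ maps $H$ boundedly into $\cD(L)$, and hence
into $V$. It follows that $\theta^{-2}(L)$ is bounded on $V$, and
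$W\theta^{-2}(L)$ is the inverse required in (c).
\end{proof}

\section{Riesz basis of eigenfunctions}\label{sR}

We come back to problem \eqref{ep}, with only Condition~\ref{cb} as a
standing assumption. Our first result holds for all $d$ and $m$.

\begin{theorem}\label{tall}
The operator $L$ has the square root property if and only if
Condition~{\rm\ref{cC}} holds.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems~\ref{tX} and~\ref{tW}.

Conversely, assume the square root property. By the closed graph
theorem, the norm of $V$ is equivalent to the graph norm of
$|L|^{1/2}$. The identity
\[
a(u,v)=\bigl((\sgn L)|L|^{1/2}u,|L|^{1/2}v\bigr)
\]
therefore extends from $u\in\cD(L)$ to all $u,v\in V$. Given $u\in V$
and $0<t\le1$, write $u=u_1+u_2$, where $u_1$ is the spectral
component of $u$ in $[-t^{-2},t^{-2}]$. Put $v=(\sgn L)u_2$ and
$b=\||L|^{1/2}u_2\|$. Then
\[
\|\nabla u_1\|\le Ct^{-1}\|u\|,\qquad
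\|\nabla u_2\|+\|v\|_{(t)}\le Cb,
\]
and $b^2=a(u,v)\le Cb\,\|\cL u\|_{(t)*}$. These inequalities give
Condition~\ref{cC}.
\end{proof}

\begin{theorem}\label{tmain}
Assume that one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $A$ is real symmetric and $m<d$.
\item $A$ is Hermitian and $2m<d$.
\end{enumerate}
Then $L$ is self-adjoint with $\cD(|L|^{1/2})=V$ if and only if
$\cL:V\to V^*$ is Fredholm. In that case the functions
$(1+|\lambda_j|)^{-1/2}\phi_j$ form a Riesz basis of $V$, and
\[
C^{-1}j^{2/d}\le1+|\lambda_j|\le Cj^{2/d},\qquad j\ge1.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{tC}, Conditions~\ref{cF} and~\ref{cC} are equivalent.
The first two claims thus follow from Theorems~\ref{tall}
and~\ref{tW}. By equivalence of norms, $1+|\lambda_j|$ is comparable
to the $j$th min-max value of $\|u\|_{(1)}^2/\|u\|^2$ on $V$. Up to
constants, this value is at most the $j$th Dirichlet eigenvalue of a
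ball in $\Omega$. Applying $E$ and a cutoff shows that, up to
constants, it is at least the $j$th Dirichlet eigenvalue of a ball
containing $\co\Omega$. Both eigenvalues are of order $j^{2/d}$.
\end{proof}

\begin{remark}
In \cite{MMV} the right side of \eqref{ep} is $\lambda ru$, where $r$
and $1/r$ are positive and bounded. The operator $r^{-1}L$ is
self-adjoint for the weighted inner product and has the same domain
as $L$. The square root domains of both operators equal the
interpolation space $[H,\cD(L)]_{1/2}$, so Theorem~\ref{tmain} covers
this problem too.
\end{remark}

Neither restriction on $m$ in Theorem~\ref{tmain} can be relaxed. For
$d=1$ this is to be expected from the counterexamples in \cite{V,AP}.

\begin{theorem}\label{tsharp}
If $m\ge d$, there is a real symmetric $A$ for which $\cL$ is
Fredholm but $\cD(|L|^{1/2})\ne V$. If $2m\ge d$, there is a
Hermitian $A$ with these properties.
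\end{theorem}

\begin{proof}
In the two cases define, respectively,
\[
\Pi u=\sum_{k\le d}\partial_ku_k,\qquad
\Pi u=\sum_{k\le m}(\partial_{2k-1}+i\partial_{2k})u_k,
\]
where $\partial_k=0$ for $k>d$. With $\Pi^*$ the formal adjoint,
$\Pi\Pi^*=-\Delta$ on scalar functions. Fix a closed ball
$\Sigma\subset\Omega$. For a measurable function $\sigma$ with values
$\pm1$, equal to $1$ outside $\Sigma$, put
\[
a(u,v)=(\nabla u,\nabla v)+\bigl((\sigma-1)\Pi u,\Pi v\bigr).
\]
This is a form \eqref{form} with a coefficient of the required type.

Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\Sigma$. For a
scalar function $g\in L_2(\Sigma)$, extended by zero to $\nR^d$, put
\[
Zg=\Pi^*\bigl(\chi\,(1-\Delta)^{-1}g\bigr).
\]
The operator $Z:L_2(\Sigma)\to V$ is bounded and does not depend on
$\sigma$. The function $Zg$ has compact support in $\Omega$ and
satisfies $-\Delta Zg=\Pi^*\Pi Zg$. Hence
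\begin{equation}\label{Z1}
a(Zg,v)=(\sigma\,\Pi Zg,\Pi v),\qquad v\in V.
\end{equation}
If $g_n\to0$ weakly in $L_2(\Sigma)$, then
$y_n=(1-\Delta)^{-1}g_n\to0$ in $H^1(\nR^d)$. Since
$\Pi Zg_n=-\Delta(\chi y_n)$, it follows that
\begin{equation}\label{Z2}
\|Zg_n\|\to0,\qquad\|\Pi Zg_n-g_n\|\to0.
\end{equation}

Condition~\ref{cF} holds for every choice of $\sigma$. Otherwise
there would be $u_n\in V$ with $\|\nabla u_n\|=1$, $\|u_n\|\to0$ and
$\cL u_n\to0$ in $V^*$. The functions $g_n=(\sigma-1)\Pi u_n$ tend
weakly to zero, $\sigma g_n=-g_n$, and $(g_n,\Pi u_n)$ is real. By
\eqref{Z1} and \eqref{Z2},
\[
a(u_n,u_n+Zg_n)=1+(g_n,\Pi u_n)-(\Pi u_n,g_n)+o(1)=1+o(1).
\]
This is impossible, because $u_n+Zg_n$ is bounded in $V$.

We now choose $\sigma$ so that Condition~\ref{cC} fails. Take
disjoint balls $B_n\subset\Sigma$, scalar functions
$\psi_n\in C_c^\infty(B_n)$ with $\|\psi_n\|=1$, and numbers
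$t_n\in(0,1]$ with $t_n\|\Pi^*\psi_n\|\le1/n$. As $\nu\to\infty$, the
function $\psi_n\sgn\sin(\nu x_1)$ tends weakly to zero. By
\eqref{Z2} we can choose $\nu_n$ so that
$g_n=\psi_n\sgn\sin(\nu_nx_1)$ and $z_n=Zg_n$ satisfy
\[
\|z_n\|\le t_n/n,\qquad\|\Pi z_n-g_n\|\le1/n.
\]
Let $\sigma=\sgn\sin(\nu_nx_1)$ on $B_n$, and $\sigma=1$ outside
these balls. Then $\sigma g_n=\psi_n$, so \eqref{Z1} gives
\[
|a(z_n,v)|\le|(\Pi^*\psi_n,v)|+n^{-1}\|\Pi v\|
\le Cn^{-1}\|v\|_{(t_n)}.
\]
Thus $\|\cL z_n\|_{(t_n)*}+t_n^{-1}\|z_n\|\to0$, whereas
$\|\Pi z_n\|\to1$. Theorem~\ref{tall} completes the proof.
\end{proof}

Since Theorem~\ref{tC} does not use symmetry, we can also treat
general coefficients.

\begin{theorem}\label{tnh}
Let $A$ be bounded and measurable, but not necessarily Hermitian.
Assume that $A$ is real and $m<d$, or that $2m<d$. If $\cL$ is
Fredholm, then $L$ is closed and densely defined, and
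$\cD\bigl((L^*L)^{1/4}\bigr)=V$.
\end{theorem}

\begin{proof}
Let $L'$ be the operator with coefficient $A^*$. Both $\cL$ and its
adjoint are Fredholm, so $A$ and $A^*$ satisfy Condition~\ref{cF}. By
Theorem~\ref{tC} they satisfy Condition~\ref{cC}, and hence so does
the Hermitian coefficient
$\left[\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right]$ on
$V\oplus V$. By Theorem~\ref{tall}, the associated operator
$\left[\begin{smallmatrix}0&L'\\L&0\end{smallmatrix}\right]$ has the
square root property. Its self-adjointness shows that $L$ is closed
and densely defined, with $L^*=L'$. Its square is $L^*L\oplus LL^*$,
and the claim follows.
\end{proof}

\begin{remark}
For an m-accretive operator,
$\cD(L^{1/2})=[H,\cD(L)]_{1/2}=\cD((L^*L)^{1/4})$. The conclusion of
Theorem~\ref{tnh} is therefore that of the Kato square root theorem,
with well-posedness in place of ellipticity.
\end{remark}

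We end with a problem in which neither the coefficient nor the
interface is smooth.

\begin{example}
Let $d=2$, $m=1$, let $\Omega$ be a disc and $V=H^1_0(\Omega)$. Let
$\Omega_-$ be a von Koch snowflake domain with closure in $\Omega$,
and put $\Omega_+=\Omega\setminus\Omega_-$. By \cite{J} there is a
bounded extension operator $E_-:H^1(\Omega_-)\to V$. Let
$A=\sigma I$, where $\sigma$ is bounded and measurable,
$1\le\sigma\le\tau_+$ on $\Omega_+$, and $\sigma\le-\tau_-$ on
$\Omega_-$. As in \cite{BCZ}, test with $v=u-2E_-(u|_{\Omega_-})$.
This gives
\[
\re a(u,v)\ge\tfrac12\|\nabla u\|_{\Omega_+}^2
+\tau_-\|\nabla u\|_{\Omega_-}^2
-2\tau_+\|E_-\|^2\bigl(\|\nabla u\|_{\Omega_-}^2+\|u\|^2\bigr).
\]
If $\tau_->2\tau_+\|E_-\|^2$, then Condition~\ref{cF} follows. By
Theorem~\ref{tmain}, $\cD(|L|^{1/2})=H^1_0(\Omega)$, and the
normalized eigenfunctions form a Riesz basis of this space.
\end{example}

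\end{document}
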